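\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{Minimax risk bounds for time-series forecasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the risk of a forecaster can exceed its training error when the data are stationary and $\beta$-mixing, the loss has only a second moment, and the model has pseudo-dimension $V$. For every sequence of mixing coefficients, the worst-case gap at fixed confidence is, up to constants, the solution of one explicit equation. This sharpens the bound of McDonald, Shalizi and Schervish, and we give matching lower bounds. Under algebraic mixing with exponent $r$ the rate is $(V/n)^{r/(2r+2)}$, with no logarithmic factor, and we find its exact order at every confidence level. The proof gives each region of the state space its own block length. We apply the result to linear state-space forecasters and show that no comparable bound holds under $\alpha$- or $\rho$-mixing.
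\end{abstract}

\section{Introduction}

A risk bound certifies, from a finite sample, that a fitted model will predict nearly as well in the future as it did in the past. It does not need the model to be correct. For time series it must account for serial dependence, and in most forecasting problems it must also allow an unbounded loss.

Suppose that a predictor $f$ is chosen from a class $\F$ after $n$ losses have been observed. Write $R(f)$ for its expected loss, $\widehat R_n(f)$ for its average loss on the sample, and $M$ for a bound on the root mean square of the loss. We want the smallest $\eps$ for which, with probability at least $1-\delta$,
\[
R(f)\le \widehat R_n(f)+M\eps\qquad\text{for all }f\in\F .
\]
McDonald, Shalizi and Schervish \cite{MSS} give such an $\eps$ for stationary $\beta$-mixing data. They cut the series into blocks so long that all of them can be treated as independent at once, and count each block as one observation.

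Our main results, Theorems~\ref{thm:main} and~\ref{thm:lower}, identify the best possible $\eps$. Let the mixing coefficients be bounded by $1=b_0\ge b_1\ge\cdots$, and let $V$ be the pseudo-dimension of the losses. Up to universal constants, the best $\eps$ solves
\begin{equation}\label{eq:intro}
n\eps^2=\sum_{k\ge0:\ b_k\ge\eps^2}\left(V\log\frac{e\,b_k}{\eps^2}+\log\frac1\delta\right),
\end{equation}
provided that $\eps\le\delta\le1/4$. The sequence $(b_k)$ need not be summable or regular. For $b_k=(1+k)^{-r}$ we cover every $\delta\le1/4$, and the answer has order
\[
\left(\frac{V+\log(1/\delta)}{n}\right)^{\frac r{2r+2}}+\left(\frac1{n^r\delta}\right)^{\frac1{r+1}},
\]
capped at one. The bound of \cite{MSS} is, apart from logarithms, $\sqrt V$ times the square root of the second term. At fixed confidence it becomes vacuous once $V$ reaches $n^{r/(r+1)}$, whereas ours tends to zero whenever $V=o(n)$.

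Sections~\ref{sec:iid} and~\ref{sec:ts} introduce the measures of complexity and dependence. Section~\ref{sec:bounds} states and proves the risk bound and applies it to state-space models. Section~\ref{sec:practice} works out two standard mixing rates. Section~\ref{sec:properties} contains the lower bounds, and Section~\ref{sec:conclusion} lists what remains open.

\subsection{Related work}

Blocking for $\beta$-mixing empirical processes was developed by Yu \cite{Yu} and underlies the learning bounds in \cite{Meir,MR,BG}. The closest result to ours is that of \cite{MSS}, which combines blocking with the second-moment inequality of Cortes, Mansour and Mohri \cite{CMM}; see also \cite{CGM}. For independent data, Portier \cite{Portier} has recently sharpened the relative deviation inequality for bounded VC-subgraph classes. Eshima, Esposito and Paudice \cite{EEP} give one-sided Rademacher bounds for independent losses with a second moment.

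Finer results for dependent data assume more. The limit theorems of \cite{AY,DMR,Rio98} require summable mixing coefficients and conditions on an envelope or on brackets. Deb and Mukherjee \cite{DM} allow long-range dependence and use $L_s$ brackets with $s>2$; for $s\le2$ they also assume $\rho$-mixing. Ziemann et al.\ \cite{ZTPM} remove the mixing time from the leading term for least squares, under a norm-equivalence condition. The bounds of \cite{BP,BA} concern bounded functions of regenerative processes. We know of no earlier matching upper and lower bounds in the setting of \cite{MSS}.

Our proof borrows several ideas. We use Berbee's coupling \cite{Berbee} and the light lower tail of nonnegative sums \cite{Maurer}. Viennet \cite{Viennet} measured $\beta$-mixing by a weight function on the state space, and Doukhan, Massart and Rio \cite{DMR} used several block lengths in one argument. Haghtalab, Roughgarden and Shetty \cite{HRS} controlled an adaptive sequence with dominated conditional laws by embedding it in an independent sample. The shape of our tail bound follows Rio's Fuk--Nagaev inequality \cite[Chapter 6]{Rio}, and our last step is an argument of Hoffmann-J{\o}rgensen type \cite{HJ}. The lower bound builds on the coupon-collector effect familiar from $\eps$-nets \cite{KPW}. What we add is a partition of the state space by block length, a treatment of coupling failures that costs nothing in $V$, and a nested construction showing that the costs of different lags add up.

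\section{Learning theory for independent data}\label{sec:iid}

For a law $P$ and observations $Z_1,\dots,Z_n$, write $Ph=\int h\,dP$ and $P_nh=n^{-1}\sum_th(Z_t)$. To avoid questions of measurability, we take function classes to be countable.

\begin{definition}[Pseudo-dimension]
The pseudo-dimension of a class $\H$ of real functions is the VC dimension of the sets $\{(z,s):h(z)>s\}$, $h\in\H$.
\end{definition}

For indicator functions this is the usual VC dimension. It does not increase when every $h$ is composed with the same nondecreasing function.

Independent data already show why \eqref{eq:intro} contains a logarithm. A class of VC dimension $V$ may contain a set $A$ of probability about $(V/n)\log(n/V)$ which the sample misses. The loss $\one_A/\sqrt{P(A)}$ then has second moment one, training error zero, and risk $\sqrt{P(A)}$. Under dependence, larger sets can be missed.

\section{Time series}\label{sec:ts}

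Let $(Z_t)_{t\in\mathbb Z}$ be a strictly stationary sequence in a Polish space, with marginal law $P$.

\begin{definition}[$\beta$-mixing]
For $k\ge1$, $\beta_k$ is the total variation distance between the joint law of $(Z_t)_{t\le0}$ and $(Z_t)_{t\ge k}$ and the product of their laws. Total variation is normalized to lie in $[0,1]$.
\end{definition}

Fix a nonincreasing sequence $(b_k)_{k\ge0}$ with $b_0=1$ and $b_k\to0$. For real $x>0$ put $b(x)=b_{\lceil x\rceil}$.

\begin{definition}[Mixing time and weighted mixing time]
For $0<u\le1$,
\[
m(u)=\min\{k:b_k<u\},\qquad w(u)=\sum_{k=0}^{m(u)-1}\log\frac{e\,b_k}{u}.
\]
\end{definition}

Both functions are nonincreasing, and $1\le m(u)\le w(u)\le m(u)\log(e/u)$. For independent data, $m(u)=1$ and $w(u)=\log(e/u)$.

The intuition for $w$ is as follows. Dependence at lag $k$ can be concentrated on a part of the state space of probability about $b_k$. Searching that part for a set of probability $u$ costs $V\log(b_k/u)$, which can be much less than the cost $V\log(1/u)$ of searching the whole space.

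\section{Risk bounds}\label{sec:bounds}

\subsection{Setup and assumptions}

We observe $Y_{1-d},\dots,Y_n$ from a stationary series in $\mathbb R^p$ and use predictors of memory $d$. Put $Z_t=(Y_{t-d},\dots,Y_t)$. For a nonnegative loss $\ell$, set $\ell_f(Z_t)=\ell(Y_t-f(Y_{t-d},\dots,Y_{t-1}))$ and
\[
R(f)=P\ell_f,\qquad \widehat R_n(f)=P_n\ell_f,\qquad Q(f)=(P\ell_f^2)^{1/2}.
\]

\begin{assumption}\label{ass:A}
The sequence $(Z_t)$ is stationary, and $\beta_k\le b_k$ for all $k\ge1$.
\end{assumption}

If $(b_k^\circ)$ bounds the coefficients of $(Y_t)$, we may take $b_k=b^\circ_{\max(k-d,0)}$. This adds $d$ to $m(u)$ and $d\log(e/u)$ to $w(u)$.

\begin{assumption}\label{ass:B}
Each $f\in\F$ has a positive, finite scale $S(f)\ge Q(f)$, and the class $\H=\{\ell_f/S(f):f\in\F\}$ has pseudo-dimension at most $V$, where $V\ge1$ is an integer.
\end{assumption}

The quantity to be bounded is
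\[
\Delta_n=\sup_{f\in\F}\frac{R(f)-\widehat R_n(f)}{S(f)}=\sup_{h\in\H}(Ph-P_nh).
\]
Always $\Delta_n\le1$. We use nothing about $\H$ except that its members are nonnegative, satisfy $Ph^2\le1$, and form a class of pseudo-dimension at most $V$.

With a constant scale $S\equiv M$, $V$ is the VC dimension of the loss class in \cite{MSS}. With $S=Q$ we obtain their ratio statistic, and $V$ is at most the pseudo-dimension of $\{\lambda\ell_f:\lambda>0,\ f\in\F\}$.

The ratio statement in \cite{MSS} must also be read with the normalized class. To see this, enumerate the finite unions $A_j$ of rational intervals in $[0,1]$. The losses $4^{-j}(1+\one_{A_j})$ are totally ordered, so their pseudo-dimension is one. Yet for independent uniform data the ratio statistic is at least $1/2$ for every $n$, because some $A_j$ of nearly full measure avoids the sample.

\subsection{Fixed memory}

\begin{theorem}\label{thm:main}
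Suppose that Assumptions~\ref{ass:A} and~\ref{ass:B} hold. Let $0<\eps\le1$ and $L\ge1$ satisfy
\begin{equation}\label{eq:cond}
n\eps^2\ge V\,w(\eps^2)+L\,m(\eps^2).
\end{equation}
Then, with $C_0=7000$,
\begin{equation}\label{eq:main}
\P(\Delta_n>C_0\eps)\le e^{-L}+\frac{b(n\eps)}{\eps}+\left(\frac{L\,b(n\eps/L)}{\eps}\right)^2 .
\end{equation}
\end{theorem}

The mixing term in \cite{MSS} is the number of blocks times a mixing coefficient at the block length, and that length must shrink as $V$ grows. Neither mixing term in \eqref{eq:main} involves $V$. The first is evaluated at lag $n\eps$, the length of a single stretch of data that can by itself shift the training error by $\eps$.

The next corollary is the form one would usually apply. For $0<\delta\le1/4$, let $\eps_n$ be the infimum of the $\eps\in(0,1]$ satisfying \eqref{eq:cond} with $L=\log(1/\delta)$, and let $\eps_n=1$ if there are none. This is the precise meaning of solving \eqref{eq:intro}.

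\begin{corollary}\label{cor:main}
There is a universal constant $C$ with the following property. Under Assumptions~\ref{ass:A} and~\ref{ass:B}, if $\min(\eps_n,1/4)\le\delta\le1/4$, then with probability at least $1-\delta$,
\[
R(f)\le\widehat R_n(f)+C\,S(f)\,\eps_n\qquad\text{for all }f\in\F.
\]
\end{corollary}

We prove the theorem here, using the four lemmas of Appendix~\ref{app:aux}. All other proofs are in Appendix~\ref{app:proofs}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $u=\eps^2$, $m=m(u)$ and $w=w(u)$. For a tuple $B$ of points, write $g(B)=\sum_{z\in B}g(z)$.

\medskip\noindent\emph{Step 1: truncation.}
Replace each $h$ by $\min(\eps h,1)$. The pseudo-dimension does not increase. Since $(x-1)_+\le x^2$, the mean of the new function is at least $\eps Ph-u$. From now on, therefore, the members of $\H$ take values in $[0,1]$ and satisfy $Ph^2\le u$. For a tuple $\xi$ put
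\[
D(\xi)=\sup_{h\in\H}\sum_{z\in\xi}(Ph-h(z)).
\]
The original statistic satisfies $\eps\Delta_n\le u+D(Z_1,\dots,Z_n)/n$. The function $D$ is subadditive under concatenation, and $D(\xi)\le\eps|\xi|$ because $Ph\le\eps$.

Let $K$ be the least power of two with $K\ge m$, and let $\K=\{1,2,4,\dots,K\}$. Then $b_K<u$, while $b_j\ge u$ for $j\le K/2$. Let $T$ be the least multiple of $2K$ with $T\ge n\eps/L$. By \eqref{eq:cond}, $n\eps/L\ge m$, so $T\le5n\eps/L$. Steps 2--4 prove the following claim.

\medskip\noindent\emph{Claim.} If $\xi_1,\dots,\xi_N$ are independent copies of $(Z_1,\dots,Z_T)$ and $NT\le n$, then
\begin{equation}\label{eq:claim}
\P\big(D(\xi_1,\dots,\xi_N)>1700\,nu\big)\le e^{-L}/8.
\end{equation}

\noindent\emph{Step 2: coupling failures have a density.}
For each $k\in\K$, cut each $\xi_j$ into $T/k$ consecutive blocks of length $k$. Blocks of the same parity are at least $k$ observations apart. Apply Lemma~\ref{lem:berbee} separately for each $j$, each $k$ and each parity, with independent auxiliary variables. Every block $B$ receives a partner $B^*$ of the same law. The partner is independent of the $\sigma$-field $\G$ preceding it in that coupling, and $\P(B\ne B^*)\le b_k$. Put $\omega=\one\{B=B^*\}$.

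The random measure $A\mapsto\E[(1-\omega)\one_A(B^*)\mid\G]$ is at most $kP$, because $B^*$ is independent of $\G$. It therefore has a jointly measurable density $k\psi_B$ with respect to $P$, where $0\le\psi_B\le1$ and $\E P\psi_B\le b_k$. For bounded $g\ge0$ we have $g(B)\ge\omega g(B^*)$, and hence
\begin{equation}\label{eq:split}
kPg-g(B)\le k\,P(g\psi_B)+\big(\E[\omega g(B^*)\mid\G]-\omega g(B^*)\big).
\end{equation}
Let $F_{k,j}$ be the average of $\psi_B$ over the $T/k$ blocks of length $k$ in $\xi_j$. Its mean $\phi_k(z)=\E F_{k,j}(z)$ is a deterministic function which does not depend on $j$. It satisfies $0\le\phi_k\le1$ and $P\phi_k\le b_k$.

\medskip\noindent\emph{Step 3: a block length for each state.}
Put $\theta_k=uk/(Kb_k)$ for $k\in\K\setminus\{K\}$, and $\theta_K=1$. Let $\Omega_k$ be the set of $z$ for which $k$ is the smallest element of $\K$ with $\phi_k(z)\le\theta_k$. These sets partition the state space. The function $\phi=\sum_k\phi_k\one_{\Omega_k}$ satisfies
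\begin{equation}\label{eq:phi}
P\phi^2\le\sum_{k\in\K}\theta_kb_k\le2u .
\end{equation}

For $k\ge2$ we have $\phi_{k/2}>\theta_{k/2}$ on $\Omega_k$, so $P(\Omega_k)\le b_{k/2}/\theta_{k/2}$ by Markov's inequality. With $\eta_k=uk/K$ this gives
\begin{equation}\label{eq:mass}
\frac{P(\Omega_k)}{\eta_k}\le2\left(\frac{b_{\lfloor k/2\rfloor}}u\right)^2\left(\frac Kk\right)^2 .
\end{equation}
Inequality \eqref{eq:mass} also holds for $k=1$, since $b_0=1$.

Apply \eqref{eq:split} to $g=h\one_{\Omega_k}$ and the blocks of length $k$. Summing over blocks and over $k$ gives
\begin{equation}\label{eq:two}
\sum_{j=1}^N\sum_{z\in\xi_j}(Ph-h(z))\le T\,P\Big(h\sum_{j=1}^NX_j\Big)+\sum_{k\in\K}J_k(h\one_{\Omega_k}).
\end{equation}
Here $X_j=\sum_kF_{k,j}\one_{\Omega_k}$, and $J_k(g)$ is the sum of the bracketed terms in \eqref{eq:split} over all blocks of length $k$.

\medskip\noindent\emph{Step 4: the two terms in \eqref{eq:two}.}
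Let $\|\cdot\|$ denote the $L_2(P)$ norm. By Cauchy--Schwarz, the first term is at most $T\eps\|\sum_jX_j\|$ for every $h$, so no union bound over $\H$ is needed. The $X_j$ are i.i.d.\ functions with values in $[0,1]$ and mean $\phi$. By \eqref{eq:phi}, $\E\|X_1\|^2\le P\phi\le\sqrt2\,\eps$, and so
\[
\E\Big\|\sum_jX_j\Big\|^2\le2N^2\eps^2+\sqrt2N\eps\le\big(\sqrt2N\eps+\tfrac12\big)^2 .
\]
The norm is the supremum of $\sum_jP(gX_j)$ over a countable dense set of $g\ge0$ with $\|g\|\le1$, and each summand lies in $[0,1]$. By Lemma~\ref{lem:self}, it is at most
\[
2\sqrt2N\eps+1+L+\log16\le3N\eps+5L,
\]
except with probability $e^{-L}/16$. The first term in \eqref{eq:two} is then at most $3nu+5TL\eps\le28nu$.

For the second term, fix $k$ and a parity, and list the corresponding blocks of $\xi_1,\dots,\xi_N$ in order. There are at most $n/(2k)$ of them. Different $\xi_j$ and their couplings are independent, so joining their filtrations does not change the conditional expectations in \eqref{eq:split}. Apply Lemma~\ref{lem:thin} with $\Omega=\Omega_k$, $\eta=\eta_k$ and $x=x_k=L+\log(128K/k)$. The total failure probability is at most $4\sum_ke^{-x_k}\le e^{-L}/16$. Outside that event, for every $h$,
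\begin{equation}\label{eq:J}
\sum_kJ_k(h\one_{\Omega_k})\le\sum_k\Big(\frac n2P(h^2\one_{\Omega_k})+26n\eta_k+66kV\zeta_k+4kx_k\Big),
\end{equation}
where, by \eqref{eq:mass},
\[
\zeta_k=\log\Big(30\Big(1+\frac{P(\Omega_k)}{\eta_k}\Big)\Big)\le\log90+2\log\frac{b_{\lfloor k/2\rfloor}}u+2\log\frac Kk .
\]
We have $\sum_kk\le4m$ and $\sum_kk\log(K/k)\le3m$. Also,
\[
\sum_{k\in\K}k\log\frac{b_{\lfloor k/2\rfloor}}u\le4\sum_{j<m}\log\frac{b_j}u=4(w-m).
\]
To see this, compare the term $k=1$ with $j=0$, and each term $k\ge2$ with the integers $j\in(k/4,k/2]$, of which there are at least $k/4$.

It follows that $\sum_kk\zeta_k\le24w$ and $\sum_kkx_k\le27Lm$. Since the $\Omega_k$ are disjoint, the right side of \eqref{eq:J} is at most
\[
53nu+1584Vw+108Lm\le1637nu,
\]
by \eqref{eq:cond}. Adding $28nu$ proves \eqref{eq:claim}.

\medskip\noindent\emph{Step 5: return to the observed series.}
Put $y=L\,b(n\eps/L)/\eps$. We may assume that $y\le1$, as otherwise \eqref{eq:main} is trivial. Let $T'=2\lceil L\rceil T$, so that $2n\eps\le T'\le20n\eps$. Cut the sample into $2I$ segments of length $T'$, where $I=\lfloor n/(2T')\rfloor\le1/(4\eps)$. The leftover observations contribute at most $2T'\eps\le40nu$ to $D$.

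Cut each segment into blocks of length $T$. Sort these blocks into four groups, according to the parity of the segment and the parity of the block within it. Fix one group.

By Lemma~\ref{lem:berbee}, its $I$ segments agree with independent copies, except with probability $Ib_{T'}\le b(n\eps)/(4\eps)$. Within each copy, use the lemma again to replace the group's $\lceil L\rceil$ blocks by independent ones. Call a copy \emph{spoiled} if some block changes. Copies are spoiled independently, each with probability $q\le Lb_T$, and $Iq\le y/4$. There are three cases.
\begin{itemize}
\item If no copy is spoiled, the group agrees with a family of independent blocks, to which \eqref{eq:claim} applies.
\item If only copy $i$ is spoiled, we discard it at a cost of $T'\eps\le20nu$ and apply \eqref{eq:claim} to the replacement blocks in the other copies. Those blocks are independent of the event that copy $i$ is spoiled.
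\item Two or more copies are spoiled with probability at most $(Iq)^2/2$.
\end{itemize}
So the group's value of $D$ exceeds $1720nu$ with probability at most
\[
\frac{b(n\eps)}{4\eps}+(1+Iq)\frac{e^{-L}}8+\frac{y^2}{32}.
\]
Summing over the four groups gives at most the right side of \eqref{eq:main}. Outside these events, $\eps\Delta_n\le(1+40+4\cdot1720)u\le7000u$.
\end{proof}

The same proof handles heavier tails. Suppose only that $Ph^s\le1$ on $\H$ for some $1<s\le2$. Truncating to $\min(u^{1/s}h,1)$ in Step 1 gives \eqref{eq:main} with $C_0\eps^{2-2/s}$ in place of $C_0\eps$.

\subsection{Linear time-invariant forecasters}

A steady-state Kalman filter started at zero predicts $Y_t$ by
\[
f_\theta(Y_1,\dots,Y_{t-1})=\sum_{j=0}^{t-2}\Psi A^j\Gamma\,Y_{t-1-j},\qquad\theta=(\Psi,A,\Gamma).
\]
Following \cite{MSS}, we compare it with the predictor $f_{\theta,d}$ that keeps only the terms with $j<d$. They bound the complexity of $f_{\theta,d}$ as that of a general autoregression, which grows linearly in $d$. Counting the parameters in $\theta$ gives logarithmic growth.

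\begin{corollary}\label{cor:lti}
Let $\ell$ be the Euclidean norm, let $\E\|Y_1\|^2<\infty$, and suppose that Assumption~\ref{ass:A} holds. Let $\theta$ have $q$ free entries, and put $V=\lceil2(q+1)\log_2(24(d+2))\rceil$. If \eqref{eq:cond} holds, then outside an event whose probability is bounded as in \eqref{eq:main}, for all $\theta$ and all $t>d$,
\[
\E\|Y_t-f_\theta(Y_1,\dots,Y_{t-1})\|\le\widehat R_n(f_{\theta,d})+C_0\eps\,Q(f_{\theta,d})+\E\|Y_1\|\sum_{j\ge d}\|\Psi A^j\Gamma\|_{\rm op}.
\]
\end{corollary}

For exponential mixing, $d\asymp\log n$ and fixed confidence, this gives $\eps^2$ of order $q\,n^{-1}\log^2n\,\log\log n$. The corresponding order in \cite{MSS} is $p\,n^{-1}\log^4n$.

\section{The bounds for standard mixing rates}\label{sec:practice}

\begin{corollary}\label{cor:rates}
Let Assumptions~\ref{ass:A} and~\ref{ass:B} hold, and let $0<\delta\le1/4$ and $L=\log(1/\delta)$. With probability at least $1-\delta$ we have $\Delta_n\le C\tau_n$ in the following cases, where $C$ depends only on $r$ or $\kappa$.
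\begin{enumerate}
\item[(i)] If $b_k=(1+k)^{-r}$ with $r>0$, take
\[
\tau_n=\Big(\frac{V+L}n\Big)^{\frac r{2r+2}}+(n^r\delta)^{-\frac1{r+1}} .
\]
\item[(ii)] If $b_k=\exp(-k^\kappa)$ with $\kappa>0$, and $L\le n^{\kappa/(\kappa+2)}$, take
\[
\tau_n^2=\frac Vn\log^{1+1/\kappa}\Big(e+\frac nV\Big)+\frac Ln\log^{1/\kappa}\Big(e+\frac nL\Big).
\]
\end{enumerate}
\end{corollary}

The table compares squared penalties at fixed $d$ and $\delta$, when $V$ is at most a small power of $n$. The middle column uses Sauer's bound on the growth function and the shortest admissible blocks.

\begin{center}
\begin{tabular}{lcc}
\hline
Mixing & Bound of \cite{MSS} & This paper (optimal)\\
\hline
Independent & $(V/n)\log^2n$ & $(V/n)\log n$\\
$\exp(-k^\kappa)$ & $(V/n)\log^{2+1/\kappa}n$ & $(V/n)\log^{1+1/\kappa}n$\\
$(1+k)^{-r}$ & $V\,n^{-r/(r+1)}\log^2n$ & $(V/n)^{r/(r+1)}$\\
\hline
\end{tabular}
\end{center}

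Up to a universal constant, Theorem~\ref{thm:main} is never worse than the bound of \cite{MSS}. Their bound uses $n=2\mu a$, requires $2\mu b_a<\delta$, and has a penalty of order $M\sqrt{\mathcal E\log(e/\mathcal E)}$. It is informative only if $\mathcal E<1$, and in that case $\mu\mathcal E\ge V+L$ and $\mu\mathcal E\ge4L$, where $L=\log(3/\delta)$. Take $\eps^2=\mathcal E\log(e/\mathcal E)$. Then $b_a<\eps^2$, so $m(\eps^2)\le a$ and \eqref{eq:cond} holds. Moreover $n\eps/L\ge a$ and $L/\eps\le\mu/4$, so the right side of \eqref{eq:main} is less than $\delta$.

\section{Properties of the bounds}\label{sec:properties}

\subsection{Can the rate be improved?}

The next theorem shows that both summands in \eqref{eq:cond} are needed, and so is the first mixing term in \eqref{eq:main}.

\begin{theorem}\label{thm:lower}
There is a universal $c>0$ with the following property. Fix any sequence $(b_k)$ as in Section~\ref{sec:ts}, integers $n,V\ge1$, and numbers $L\ge1$ and $0<\eps\le1$. In each case below there are a stationary finite-state process with $\beta_k\le b_k$, and a class of nonnegative functions with $Ph^2\le1$ and pseudo-dimension at most $V$, for which the conclusion holds.
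\begin{enumerate}
\item[(a)] If $n\eps^2\le Vw(\eps^2)$, then $\P(\Delta_n\ge c\eps)\ge1/2$.
\item[(b)] If $n\eps^2\le Lm(\eps^2)$, then $\P(\Delta_n\ge c\eps)\ge e^{-L/2}$.
\item[(c)] If $\eps\ge1/n$, then $\P(\Delta_n\ge c\eps)\ge\frac1{32}\min\{1,b(n\eps)/\eps\}$.
\end{enumerate}
\end{theorem}

In (a) and (b), the function responsible has training error zero. Each example can be written as a forecasting problem of memory one. Take $Y_t=(Z_t,0)$, predict $(0,h(Z_{t-1}))$, and let the loss be the absolute error in the second coordinate. Passing to windows of memory one changes $m$ and $w$ by at most a factor of two.

Let $\eps^*$ be the least $t$ such that $\P(\Delta_n>t)\le\delta$ for every stationary process with $\beta_k\le b_k$ and every class of nonnegative functions with $Ph^2\le1$ and pseudo-dimension at most $V$.

\begin{corollary}\label{cor:minimax}
For every $(b_k)$, $n$ and $V$, and every $\delta$ with $\min(\eps_n,1/4)\le\delta\le1/4$, we have $\eps^*\asymp\eps_n$ with universal constants. The lower bound holds for all $\delta\le1/4$. In both cases of Corollary~\ref{cor:rates}, $\eps^*\asymp\min(1,\tau_n)$, with constants depending only on $r$ or $\kappa$.
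\end{corollary}

\subsection{Can the mixing assumption be weakened?}

Adams and Nobel \cite{AN} showed that ergodicity suffices for uniform convergence over VC classes, though it gives no rate. One might hope to obtain a rate from the coefficient $\rho_k$, the maximal correlation between the past and the future at lag $k$, or from the strong mixing coefficient $\alpha_k\le\rho_k/4$. This is impossible, even for bounded losses.

\begin{theorem}\label{thm:rho}
For every $n$ and every $0<\eta<1$, there are a stationary reversible finite-state Markov chain with $\rho_k\le\eta^k$ for all $k\ge1$, and a class of indicator functions of VC dimension at most two, such that $\P(\Delta_n\ge1-\eta)\ge1-\eta$.
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

Under $\beta$-mixing and a second moment, the worst-case gap between risk and training error is governed by \eqref{eq:intro}. The improvement over ordinary blocking comes from using long blocks only on the small part of the state space that needs them, and from paying for coupling failures through their density.

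Our results concern orders of magnitude. The constant $C_0$ is large, and we claim no numerical gain at the sample sizes of the applications in \cite{MSS}. Like theirs, our bound needs an upper bound on the mixing coefficients. For an arbitrary sequence $(b_k)$ and very small $\delta$, we have not shown that the last term of \eqref{eq:main} has the best form. Finally, losses with more than two moments can allow faster rates, and we have not determined those rates.

\begin{thebibliography}{99}
\bibitem{AN} T. M. Adams and A. B. Nobel. Uniform convergence of Vapnik--Chervonenkis classes under ergodic sampling. \emph{Ann. Probab.} 38, 2010.
\bibitem{AB} M. Anthony and P. L. Bartlett. \emph{Neural Network Learning: Theoretical Foundations}. Cambridge University Press, 1999.
\bibitem{AY} M. A. Arcones and B. Yu. Central limit theorems for empirical and $U$-processes of stationary mixing sequences. \emph{J. Theoret. Probab.} 7, 1994.
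\bibitem{BA} I. Banerjee and P. Alquier. Self-normalized Bernstein inequalities for regenerative processes and applications to learning without independence. arXiv:2610.30119, 2026.
\bibitem{BG} D. Barrera and E. Gobet. Generalization bounds for nonparametric regression with $\beta$-mixing samples. arXiv:2108.00997, 2021.
\bibitem{Berbee} H. C. P. Berbee. \emph{Random Walks with Stationary Increments and Renewal Theory}. Mathematisch Centrum, 1979.
\bibitem{BP} P. Bertail and F. Portier. Rademacher complexity for Markov chains: applications to kernel smoothing and Metropolis--Hastings. \emph{Bernoulli} 25, 2019.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CGM} C. Cortes, S. Greenberg and M. Mohri. Relative deviation learning bounds and generalization with unbounded loss functions. \emph{Ann. Math. Artif. Intell.} 85, 2019.
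\bibitem{CMM} C. Cortes, Y. Mansour and M. Mohri. Learning bounds for importance weighting. \emph{NIPS}, 2010.
\bibitem{DM} N. Deb and D. Mukherjee. Trade-off between dependence and complexity for nonparametric learning: an empirical process approach. arXiv:2401.08978, 2024.
\bibitem{DMR} P. Doukhan, P. Massart and E. Rio. Invariance principles for absolutely regular empirical processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31, 1995.
\bibitem{EEP} H. Eshima, A. R. Esposito and A. Paudice. A one-sided McDiarmid-type inequality for heavy tails via reverse KL tensorization. arXiv:2610.21103, 2026.
\bibitem{HRS} N. Haghtalab, T. Roughgarden and A. Shetty. Smoothed analysis with adaptive adversaries. \emph{FOCS}, 2021.
\bibitem{Haussler} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69, 1995.
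\bibitem{HJ} J. Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Math.} 52, 1974.
\bibitem{KPW} J. Koml\'os, J. Pach and G. Woeginger. Almost tight bounds for $\eps$-nets. \emph{Discrete Comput. Geom.} 7, 1992.
\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak. Ramanujan graphs. \emph{Combinatorica} 8, 1988.
\bibitem{Maurer} A. Maurer. A bound on the deviation probability for sums of non-negative random variables. \emph{J. Inequal. Pure Appl. Math.} 4, 2003.
\bibitem{MSS} D. J. McDonald, C. R. Shalizi and M. Schervish. Nonparametric risk bounds for time-series forecasting. arXiv:1212.0463; \emph{J. Mach. Learn. Res.} 18, 2017.
\bibitem{Meir} R. Meir. Nonparametric time series prediction through adaptive model selection. \emph{Machine Learning} 39, 2000.
\bibitem{MR} M. Mohri and A. Rostamizadeh. Rademacher complexity bounds for non-i.i.d. processes. \emph{NIPS}, 2008.
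\bibitem{Portier} F. Portier. A uniform relative deviation inequality for VC-subgraph classes. arXiv:2607.11719, 2026.
\bibitem{Rio98} E. Rio. Processus empiriques absolument r\'eguliers et entropie universelle. \emph{Probab. Theory Related Fields} 111, 1998.
\bibitem{Rio} E. Rio. \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer, 2017.
\bibitem{Viennet} G. Viennet. Inequalities for absolutely regular sequences: application to density estimation. \emph{Probab. Theory Related Fields} 107, 1997.
\bibitem{Yu} B. Yu. Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22, 1994.
\bibitem{ZTPM} I. Ziemann, S. Tu, G. J. Pappas and N. Matni. Sharp rates in dependent learning theory: avoiding sample size deflation for the square loss. \emph{ICML}, 2024.
\end{thebibliography}

\appendix
\section{Auxiliary results}\label{app:aux}

The first three lemmas are known.

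\begin{lemma}[Berbee \cite{Berbee}; see {\cite[Lemma 5.1]{Rio}}]\label{lem:berbee}
Let $B_1,\dots,B_N$ take values in a Polish space. Suppose that, for each $i$, the $\beta$-coefficient between $(B_1,\dots,B_{i-1})$ and $B_i$ is at most $b$. Let $U_1,\dots,U_N$ be independent uniform variables, independent of the $B_i$, and put $\G_i=\sigma(B_j,U_j:j\le i)$. Then there are $\G_i$-measurable $B_i^*$, with $B_1^*=B_1$, such that $B_i^*$ has the law of $B_i$, is independent of $\G_{i-1}$, and satisfies $\P(B_i^*\ne B_i)\le b$.
\end{lemma}

This is Berbee's lemma applied once for each $i$.

\begin{lemma}[Haussler \cite{Haussler}]\label{lem:haussler}
Let $\H$ be a class of $[0,1]$-valued functions of pseudo-dimension at most $V$. For every finite measure $\nu$ of mass $|\nu|$ and every $s>0$, $\H$ contains an $s$-net for $L_1(\nu)$ with at most $\big(30(1+|\nu|/s)\big)^V$ elements.
\end{lemma}

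Haussler's packing bound for a probability measure and $s\le1$ is $e(V+1)(2e/s)^V$, which is at most $(30/s)^V$. The lemma follows by rescaling.

\begin{lemma}[{\cite[Theorem 6.12]{BLM}}]\label{lem:self}
Let $B_1,\dots,B_N$ be independent, and let $\Xi=\sup_v\sum_iv(B_i)$, where $v$ ranges over a countable class of $[0,1]$-valued functions. Then $\P(\Xi>2\E\Xi+x)\le e^{-x}$.
\end{lemma}

Indeed, $\Xi$ is self-bounding, so the cited theorem gives $\E e^{\Xi}\le e^{(e-1)\E\Xi}$.

The last lemma says that a VC bound for the lower tail survives adaptive deletion of blocks.

\begin{lemma}\label{lem:thin}
Let $\H$ be a class of $[0,1]$-valued functions of pseudo-dimension at most $V$, and let $\Omega$ be a measurable set. Let $B_1,\dots,B_N$ be identically distributed $k$-tuples whose coordinates have law $P$. Suppose that $B_i$ and $\omega_i\in\{0,1\}$ are adapted to a filtration $(\G_i)$, and that $B_i$ is independent of $\G_{i-1}$. For $\eta,x>0$, put $\zeta=\log(30(1+P(\Omega)/\eta))$. With probability at least $1-2e^{-x}$, every $g=h\one_\Omega$ with $h\in\H$ satisfies
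\[
\sum_{i=1}^N\big(\E[\omega_ig(B_i)\mid\G_{i-1}]-\omega_ig(B_i)\big)\le k\Big(\frac N2Pg^2+26N\eta+33V\zeta+2x\Big).
\]
\end{lemma}

\begin{proof}
Write $\H_\Omega=\{h\one_\Omega:h\in\H\}$ and $\bar g(B)=g(B)/k$. By Lemma~\ref{lem:haussler}, applied to $P$ restricted to $\Omega$, the class $\H_\Omega$ has an $\eta$-net in $L_1(P)$ with at most $e^{V\zeta}$ elements.

For a net element $g'$, put $W_i=\omega_i\bar g'(B_i)$. Jensen's inequality gives $\E[W_i^2\mid\G_{i-1}]\le Pg'^2$. Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$,
\[
\E\exp\Big(\sum_i\big(\E[W_i\mid\G_{i-1}]-W_i\big)-\frac N2Pg'^2\Big)\le1 .
\]
By a union bound, with probability at least $1-e^{-x}$ the sum is at most $NPg'^2/2+V\zeta+x$ for every net element.

If $P|g-g'|\le\eta$, then $Pg'^2\le Pg^2+2\eta$. Replacing $g'$ by $g$ changes the sum of conditional expectations by at most $N\eta$. It changes $\sum_iW_i$ by at most
\[
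\Xi=\sup_{v\in\mathcal V}\sum_i\bar v(B_i),\qquad\mathcal V=\{|g-g'|:g,g'\in\H_\Omega,\ P|g-g'|\le\eta\}.
\]
So the left side of the lemma, divided by $k$, is at most $NPg^2/2+2N\eta+V\zeta+x+\Xi$. The variable $\Xi$ involves only the i.i.d.\ blocks $B_i$, and it remains to bound it.

Symmetrization with independent signs $\sigma_i$ gives
\[
\E\Xi\le N\eta+2\,\E\sup_{v\in\mathcal V}\sum_i\sigma_i\bar v(B_i).
\]
Condition on the blocks. Let $\nu$ give mass $1/k$ to each of their coordinates that lies in $\Omega$, so that $\E|\nu|=NP(\Omega)$. Put $s=N\eta$ and take an $s$-net of $\H_\Omega$ in $L_1(\nu)$. Absolute differences of its elements give a $2s$-net of $\mathcal V$, of size $\mathcal N\le(30(1+|\nu|/s))^{2V}$. Discard the elements that are not within $2s$ of $\mathcal V$.

Each remaining $v_0$ satisfies $\sum_i\bar v_0(B_i)^2\le\sum_i\bar v_0(B_i)\le\Xi+2s$. The sub-Gaussian maximal inequality therefore bounds the conditional expected supremum by
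\[
2s+\sqrt{2(\Xi+2s)\log\mathcal N}\le\frac52s+\frac\Xi4+2\log\mathcal N .
\]
By Jensen's inequality, $\E\log\mathcal N\le2V\zeta$. Hence $\E\Xi\le12N\eta+16V\zeta$. By Lemma~\ref{lem:self}, $\Xi\le24N\eta+32V\zeta+x$ with probability at least $1-e^{-x}$, which completes the proof.
\end{proof}

\section{Remaining proofs}\label{app:proofs}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\eps=C_1\eps_n$ for a large constant $C_1\ge4$. We may assume that $\eps\le1$, since $\Delta_n\le1$. Then $\eps_n\le1/4$, so $\eps_n\le\delta$.

The number $2\eps_n$ satisfies \eqref{eq:cond} with $\log(1/\delta)$. Put $L=\log(3/\delta)\le2\log(1/\delta)$. By monotonicity, $\eps$ satisfies \eqref{eq:cond} with this $L$, and $n\eps/L\ge m(4\eps_n^2)$. Hence $b(n\eps)\le b(n\eps/L)<4\eps_n^2$. The right side of \eqref{eq:main} is at most
\[
\frac\delta3+\frac{4\delta}{C_1}+\Big(\frac{4L\delta}{C_1}\Big)^2 .
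\]
Since $\delta L^2$ is bounded, this is at most $\delta$ for a universal $C_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lti}]
Take $S=Q$; predictors with $Q=0$ have risk zero and can be ignored. For $s\ge0$ and $\lambda>0$, the inequality $\lambda\ell_{f_{\theta,d}}(z)>s$ is equivalent to $\lambda^2\ell_{f_{\theta,d}}(z)^2-s^2>0$. This is a polynomial inequality of degree at most $2d+4$ in the $q+1$ parameters $(\theta,\lambda)$. Points with $s<0$ cannot belong to a shattered set.

A class defined by the sign of a polynomial of degree at most $l$ in $q'$ parameters has VC dimension at most $2q'\log_2(12l)$ \cite[Theorem 8.3]{AB}. So Assumption~\ref{ass:B} holds. Apply Theorem~\ref{thm:main} to a countable dense set of $\theta$ and extend by continuity. By the triangle inequality and stationarity, the risk of $f_\theta$ exceeds that of $f_{\theta,d}$ by at most the last term of the bound.
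\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Apply Theorem~\ref{thm:main} with $\eps=C_1\tau_n$ and $L'=\log(3/\delta)\le2L$. As before, we may assume that $\eps\le1$.

(i) Here $m(u)=\lfloor u^{-1/r}\rfloor$. Since $\sum_{1\le j\le y}\log(y/j)\le y$, we have $m(u)\le w(u)\le(1+r)u^{-1/r}$. Thus $\eps_n\asymp\min\{1,((V+L)/n)^{r/(2r+2)}\}$, and \eqref{eq:cond} holds for large $C_1$. Since $b(x)\le x^{-r}$, the two mixing terms are at most $\delta C_1^{-r-1}$ and $(L'^{\,r+1}\delta C_1^{-r-1})^2$. Both are at most $\delta/3$ for large $C_1$.

(ii) Here $m(u)\asymp\log^{1/\kappa}(e/u)$. The inequalities
\[
m(\sqrt u)\log(e/\sqrt u)\le w(u)\le m(u)\log(e/u)
\]
give $w(u)\asymp\log^{1+1/\kappa}(e/u)$. Thus $\eps_n\asymp\min(1,\tau_n)$, and \eqref{eq:cond} holds for large $C_1$. Put $t=\sqrt{n/L}\ge1$. The restriction on $L$ says that $L\le t^\kappa$. Since $\eps\ge C_1/t$,
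\[
\frac{L'\,b(n\eps/L')}\eps\le2Lt\exp\big(-(C_1t/2)^\kappa\big)\le\frac{e^{-L}}3
\]
for large $C_1$. This bounds both mixing terms by $\delta/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
All three examples use one construction. Take a finite set of types $a$, each with an integer length $k_a\ge1$ and a load $\pi_a\ge0$. At each integer time $s$, independently over times and types, a Poisson$(\pi_a/k_a)$ number of \emph{bursts} of type $a$ begins. These are active at times $s,\dots,s+k_a-1$. Let $Z_t=0$ if no burst is active, $Z_t=a$ if exactly one is active and it has type $a$, and $Z_t=\infty$ otherwise.

The process is stationary. With $\Lambda=\sum_a\pi_a$, we have $P(\{0\})=e^{-\Lambda}$ and $P(\{a\})=\pi_ae^{-\Lambda}$. Call a type \emph{absent} if none of its bursts is active at any of the times $1,\dots,n$. Different types are absent independently, and
\begin{equation}\label{eq:absent}
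\P(a\text{ is absent})\ge\exp(-n\pi_a/k_a-\pi_a).
\end{equation}

The sequences $(Z_t)_{t\le0}$ and $(Z_t)_{t\ge j}$ share only the bursts that are active at both $0$ and $j$. The expected number of these is at most $\sum_{a:k_a>j}\pi_a$. If we resample them independently in the second sequence, we obtain a copy of it that is independent of the first. The copy is unchanged unless there is an old or a new shared burst. Therefore
\begin{equation}\label{eq:burst}
\beta_j\le2\sum_{a:\,k_a>j}\pi_a .
\end{equation}
Write $u=\eps^2$.

\medskip\noindent(a) Put $u_i=4^{2^i-1}u$, and use the levels $i=0,\dots,I$ for which $u_i\le1$. Let $k_i=m(u_i)$ and $W=\sum_{i\le I}2^ik_i$. For $j<m(u)$, let $i$ be the largest level with $j<k_i$. Then $b_j<u_{i+1}$, so $\log(eb_j/u)\le3\cdot2^i$. Summing over $j$ gives $w(u)\le3W$.

Take $V$ disjoint rooted trees. Place each root at level $-1$, and give each node at level $i-1$ exactly $2^{2^i}$ children, for $0\le i\le I$. Each tree then has $2u_i/u$ nodes at level $i$. Every such node is a type, with length $k_i$ and load
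\[
\pi_i=\frac{\gamma u\,2^ik_i}{VW}.
\]
The constant $\gamma\in(0,1/4]$ is chosen below. The total load of levels $0,\dots,i$ is at most $2\gamma u_i$, so $\Lambda\le1/2$. Since $k_i>j$ exactly when $b_j\ge u_i$, \eqref{eq:burst} gives $\beta_j\le4\gamma b_j\le b_j$.

By \eqref{eq:absent} and $nu\le3VW$, a type at level $i$ is absent with probability at least $p_i=\exp(-4\gamma2^i)$. Descend each tree, moving at every step to an absent child. For any $p\in(0,1]$ and integer $l\ge1$ we have $lp(1-p)^{l-1}\le1$, so $(1-p)^l\le(p^{-1}-1)/l$. The descent therefore fails with probability at most
\[
\sum_{i\ge0}\big(e^{4\gamma2^i}-1\big)\,2^{-2^i}.
\]
By dominated convergence, this is at most $1/4$ for a small universal $\gamma$. By Markov's inequality, with probability at least $1/2$ at least $\lceil V/2\rceil$ trees contain a branch of absent types. Here a branch runs from level $0$ to level $I$.

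Let $\mathcal A$ consist of the unions of $\lceil V/2\rceil$ branches from distinct trees. Two nodes of the same tree cannot be shattered by $\mathcal A$: either no branch contains both, or every branch containing the descendant contains the ancestor. So $\mathcal A$ has VC dimension at most $V$. Each branch has load $\gamma u/V$, so every $A\in\mathcal A$ has the same probability
\[
p=e^{-\Lambda}\lceil V/2\rceil\gamma u/V\ge\gamma u/4 .
\]
Take $\H=\{\one_A/\sqrt p:A\in\mathcal A\}$. With probability at least $1/2$, the sample misses some $A$, and then $\Delta_n\ge\sqrt p\ge\sqrt\gamma\,\eps/2$.

\medskip\noindent(b) Use one type $a$, with length $m(u)$ and load $u/4$. By \eqref{eq:burst}, $\beta_j\le b_j$. By \eqref{eq:absent}, the type is absent with probability at least $e^{-L/4-1/4}\ge e^{-L/2}$. In that event, the single function $h=\one_{\{a\}}/\sqrt{P(\{a\})}$ gives $\Delta_n\ge\eps/3$.

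\medskip\noindent(c) Use one type, with length $k=\lceil n\eps\rceil\le\min(n,2n\eps)$ and load $\pi=\min(b_k,\eps)/4$. Again $\beta_j\le b_j$. Take $h=\one_{\{0\}}$, so that $Ph\ge1-\eps/4$. A burst beginning at one of the times $1,\dots,\lceil n/2\rceil$ covers at least $k/2$ observations. Then $P_nh\le1-\eps/2$ and $\Delta_n\ge\eps/4$. Such a burst occurs with probability at least
\[
1-e^{-n\pi/(2k)}\ge\tfrac1{32}\min\{1,b_k/\eps\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
The upper bounds are Corollaries~\ref{cor:main} and~\ref{cor:rates}. Let $L=\log(1/\delta)$. If $\eps<\eps_n$, then \eqref{eq:cond} fails at $\eps$. By monotonicity of $m$ and $w$, the number $\eps/\sqrt2$ satisfies the hypothesis of (a) or (b) in Theorem~\ref{thm:lower}. Both $1/2$ and $e^{-L/2}$ exceed $\delta$, so $\eps^*\ge c\eps_n/\sqrt2$.

Given the orders of $\eps_n$ computed for Corollary~\ref{cor:rates}, it remains to show, in the algebraic case, that $\eps^*\gtrsim t:=\min\{1,(n^r\delta)^{-1/(r+1)}\}$. Put $\eps=c_rt$ for a small constant $c_r$. If $\delta\ge1/32$ or $\eps<1/n$, then $t\lesssim\eps_n$ and we are done. Otherwise $b(n\eps)\ge(3n\eps)^{-r}$, so
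\[
b(n\eps)/\eps\ge3^{-r}c_r^{-r-1}\delta>32\delta
\]
for small $c_r$. Part (c) of Theorem~\ref{thm:lower} then applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
For every prime $p\equiv1\pmod4$, there are connected $(p+1)$-regular graphs of arbitrarily large girth whose adjacency eigenvalues, other than $p+1$, are at most $2\sqrt p$ in absolute value \cite{LPS}. Choose $p$ with $2\sqrt p/(p+1)\le\eta$ and $n/(p+1)\le\eta$. Then choose such a graph with girth greater than $2n$ and at least $n/\eta$ vertices. Let $(Z_t)$ be the stationary simple random walk. The Markov property and the eigenvalue bound give $\rho_k\le\eta^k$.

Let $\H$ consist of the functions $1-\one_A$, where $A$ is the vertex set of a path with $n$ vertices. Suppose that three vertices were shattered. They would lie on one such path, with $y$ between $x$ and $z$, say. Another such path would contain $x$ and $z$ but not $y$. These two routes from $x$ to $z$ would produce a cycle of length less than $2n$, which is impossible. So the VC dimension is at most two.

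With probability at least $1-n/(p+1)\ge1-\eta$, the walk never immediately reverses a step during times $1,\dots,n$. By the girth condition it then traces a path $A$ with $n$ vertices. For $h=1-\one_A$ we have $P_nh=0$ and $Ph\ge1-\eta$.
\end{proof}

\end{document}
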